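\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\br}{\boldsymbol{r}}

\begin{document}

\title{Growth of the multiscaling exponents in the $3D$ critical site-diluted Ising ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the exponent $\tau(q)$ that governs the decay of the $q$-th moment of the critical spin correlation function in the site-diluted Ising ferromagnet. In three dimensions it has been measured for $q\le10$, and the data do not tell whether it saturates. We find that it grows as $(\ln q)^{3/2}$. For the lattice model we prove upper and lower bounds of this form for all $q\ge2$, starting from two finite-size scaling assumptions that express hyperscaling and the lack of self-averaging. In $D$ dimensions the power is $D/(D-1)$. For $D=4-\varepsilon$ a separate saddle-point computation, which does not use these assumptions, also gives the amplitude: $\tau(q)\simeq(6\varepsilon/53)^{1/6}(\ln q)^{4/3}$.
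\end{abstract}

\tableofcontents

\section{Introduction}

Quenched disorder can change the nature of scaling at a critical point. In a pure magnet a single exponent describes the decay of the spin correlation function and of all its powers. In a disordered magnet the correlation function is a random variable, and each of its moments may decay with its own exponent. The universality class is then characterized by a whole function.

The diluted Ising model (DIM) in three dimensions is the basic example of a ferromagnet where disorder is relevant~\cite{harris}. At its critical point the $q$-th moment of the correlation function decays as $r^{-\tau(q)}$. One speaks of \emph{multiscaling} when $\zeta(q)=\tau(q)/\tau(1)$ differs from $q$.

Multiscaling was found by Ludwig in two-dimensional random Potts models~\cite{ludwig}, and it has been measured there~\cite{olson,chatelain}. Davis and Cardy obtained it perturbatively for the DIM slightly above two dimensions~\cite{davis}. Marinari, Martin-Mayor, Parisi, Ricci-Tersenghi and Ruiz-Lorenzo then demonstrated it numerically in $D=3$, and measured $\zeta(q)$ for $q\le10$~\cite{marinari}.

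These results leave the overall shape of $\zeta(q)$ open. The leading perturbative expression is a parabola, which eventually turns negative (the same difficulty is noted for another model in Ref.~\cite{wiese}). In Ref.~\cite{marinari} the correlation functions give exponents that are still rising at $q=10$. The local susceptibilities give $\zeta(9)=4.7(1)$ and $\zeta(10)=4.7(2)$, which is compatible with a plateau. In spin glasses the data have been described by a growth as $\ln q$~\cite{janus,prism}. To our knowledge the large-$q$ behavior has not been derived for the DIM.

We will find that
\begin{equation}\label{eq:main}
c_1(\ln q)^{3/2}\le\tau(q)\le c_2(\ln q)^{3/2}\qquad(D=3,\ q\ge2),
\end{equation}
with positive constants $c_1,c_2$. This excludes saturation, growth as $\ln q$, and growth as any power of $q$.

The mechanism is simple. High moments are dominated by samples in which the two spins are joined by an ordered channel, whose width is proportional to the distance from the nearer spin. Suppose that the channel is $K$ correlation lengths wide. Each factor of two in distance then contains about $K^D$ correlation volumes, and ordering them has probability $e^{-cK^D}$. A domain wall across the channel has weight $e^{-cK^{D-1}}$, and it is harmless in the $q$-th moment when this weight is below $1/q$. Hence $K^{D-1}\sim\ln q$ and $\tau(q)\sim K^D$. The same balance of volume and surface gives the relaxation law $\exp[-c(\ln t)^{D/(D-1)}]$ of the Griffiths phase~\cite{rsp,bray}. Here it is repeated on every length scale, and it fixes a critical exponent.

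We turn this picture into two derivations. The first is a proof on the lattice. It is conditional on two finite-size assumptions, which we state precisely but do not prove. The second is a computation in $D=4-\varepsilon$, at the usual level of rigor of the $\varepsilon$ expansion. We report no new simulations.

The paper is organized as follows. In Sect.~\ref{sec:model} we define the model and the observables, and state the assumptions. Sect.~\ref{sec:results} contains the theorem, its proof, the computation near four dimensions and a comparison with the published exponents. We conclude in Sect.~\ref{sec:concl}. An Appendix collects the auxiliary results.

\section{Model, observables, and assumptions}\label{sec:model}

\subsection{The model}

We consider Ising spins on $\mathbb{Z}^D$, $D\ge2$, with Hamiltonian
\begin{equation}
\mathcal{H}=-\sum_{\langle x,y\rangle}\epsilon_x\epsilon_y s_xs_y .
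\end{equation}
The $\epsilon_x\in\{0,1\}$ are independent and equal to $1$ with probability $p$. The inverse temperature is $\beta=\beta_c(p)$. Brackets denote thermal averages, an overline denotes the average over samples, and $\Prob$ is the probability over samples. The thermodynamic limit is taken first, with free boundaries. Our estimates are made in a large box and are uniform in its size. We write $|x|=\max_i|x_i|$ and $D^*=D/(D-1)$. The positive constants $c,C,c_1,c_2,\dots$ never depend on $q$ or on a length.

For a given sample let $\phi$ be the Fortuin--Kasteleyn (FK) measure, in which bonds touching a vacancy are closed. We use the following standard facts~\cite{grimmett}.
\begin{itemize}
\item For $x\ne y$, the correlation $G(x,y)=\langle\epsilon_xs_x\epsilon_ys_y\rangle$ is the probability that an open path joins $x$ to $y$.
\item Given the bonds outside a set $E$, the bonds of $E$ follow the FK measure $\phi_E^\xi$. The boundary condition $\xi$ records which boundary sites are connected from outside.
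\item Increasing events are positively correlated (FKG inequality). Their probability grows when boundary sites are wired together or vacancies are filled.
\item A bond between occupied sites is open with probability at least $\tanh\beta$, whatever the state of the other bonds.
\end{itemize}
We also use Harris' inequality: increasing functions of the $\epsilon_x$ are positively correlated.

\subsection{Definition of main observables}

\subsubsection{Correlations}

With $r=|\br|$, the moments and their exponents are
\begin{equation}
C_q(\br)=\overline{G(0,\br)^q},\qquad \tau(q)=-\lim_{r\to\infty}\frac{\ln C_q(\br)}{\ln r}.
\end{equation}
This $C_q$ differs from that of Ref.~\cite{marinari} by a factor $p$. Our bounds concern $C_q$ itself and do not require the limit to exist.

\subsubsection{Domain-wall free energy}

Consider the shell $L\le|x|\le2L$, with $L\ge1$. Let $Z^{++}$ and $Z^{+-}$ be its partition functions when the spins on the inner and outer boundaries are fixed with equal and with opposite signs. The free energy of a domain wall is
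\begin{equation}
X_L=\ln\big(Z^{++}/Z^{+-}\big)\ge0 .
\end{equation}
In the FK expansion, $Z^{+-}$ is the part of $Z^{++}$ in which no open path joins the two boundaries. Therefore
\begin{equation}\label{eq:XFK}
e^{-X_L}=\phi^{\rm wired}(\text{no open path crosses the shell}),
\end{equation}
where all boundary sites are wired together. We write $X_L(z)$ for the shell centered at $z$.

\subsubsection{Merging of clusters}

For a cube $Q$ of sites, let $\mathcal{C}(Q)$ be the largest cluster formed by the open bonds inside $Q$, with ties broken by a fixed rule. Two disjoint cubes $Q,Q'$ of sides $\ell\le\ell'\le2\ell$ are \emph{adjacent} if a face of one touches a face of the other on a rectangle with all sides at least $\ell/2$. Let $E$ be the set of bonds with both ends in $Q\cup Q'$. The pair is \emph{broken} if $\mathcal{C}(Q)$ and $\mathcal{C}(Q')$ are not joined by open bonds of $E$. We define
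\begin{equation}
\delta(Q,Q')=\max_\xi\phi_E^\xi(\text{the pair is broken}).
\end{equation}
This number depends only on the dilution in the two cubes. It is small when they behave as a single ordered domain, as in the coarse graining of Refs.~\cite{pisztora,wouts1}.

\subsection{Our assumptions}

Set $\delta_0=(144D^2e^{3D})^{-4D}$. We have not tried to optimize this constant.

\medskip\noindent
\textbf{(H1) Hyperscaling.} \emph{The mean domain-wall free energy is bounded: $B=\sup_L\overline{X_L}<\infty$.}

\medskip\noindent
\textbf{(H2) Lack of self-averaging.} \emph{There are $\kappa>0$, an integer $\ell_0$ and, for every $\ell\ge\ell_0$, a set $\mathcal{A}_\ell$ of dilution patterns of a cube of side $\ell$, with $\Prob(\mathcal{A}_\ell)\ge\kappa$, such that the following holds. If two adjacent cubes of sides at least $\ell_0$ receive independent patterns, each conditioned to lie in its set $\mathcal{A}$, then $\delta(Q,Q')\le\delta_0$ with probability at least $1-\delta_0$.}

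\medskip
Each assumption involves a single length scale, and neither mentions the order $q$.

Assumption (H1) is the finite-size scaling statement that a free-energy difference caused by twisting the boundary conditions stays of order one at $T_c$~\cite{privman}. By Eq.~\eqref{eq:XFK} it is an analogue of the crossing postulate used to derive hyperscaling in percolation~\cite{bcks}.

Assumption (H2) says that a critical sample looks ordered with a probability that may be tiny but does not vanish with its size. It is motivated as follows. At a random fixed point the pseudo-critical temperatures of samples of side $\ell$ have a spread of order $\ell^{-1/\nu}$. This was predicted by Aharony and Harris~\cite{aharony} and observed in the $3D$ DIM by Wiseman and Domany~\cite{wiseman}. Cut a cube into $M^D$ subcubes and ask each to have a pseudo-critical temperature above the median. This has probability about $2^{-M^D}$ for every $\ell$. It raises the local critical temperature by an amount of order $(\ell/M)^{-1/\nu}$, so the cube should be ordered with correlation length of order $\ell/M$. For large fixed $M$ the dominant clusters of two such cubes should then merge. This argument is not a proof of (H2).

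\section{Analytical Results}\label{sec:results}

\subsection{Correlation functions}

\begin{theorem}\label{thm:main}
The following bounds hold for all real $q\ge2$ and all $\br$ with $r\ge2$.
\begin{enumerate}
\item[(i)] Under (H1), \ $C_q(\br)\le(r/2)^{-c_1(\ln q)^{D^*}}$.
\item[(ii)] Under (H2), \ $C_q(\br)\ge A_q\,r^{-c_2(\ln q)^{D^*}}$, where $A_q>0$ does not depend on $\br$.
\end{enumerate}
\end{theorem}

For $D=3$ this gives Eq.~\eqref{eq:main}. In particular $\zeta(q)/q\to0$. Moreover $\tau(q)$ is non-decreasing because $G\le1$, and concave by H\"older's inequality. Being unbounded, it is strictly increasing, so there is no plateau at any $q$.

The theorem also determines the tail of the distribution of $G$.

\begin{corollary}\label{cor:tail}
Under (H1) and (H2), for every small enough $\alpha>0$ and all $r\ge r_0(\alpha)$,
\begin{equation}
r^{-c_4[\ln(1/\alpha)]^{D^*}}\le\Prob\big(G(0,\br)\ge r^{-\alpha}\big)\le r^{-c_3[\ln(1/\alpha)]^{D^*}} .
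\end{equation}
\end{corollary}

\begin{proof}
Call the probability $P$. Markov's inequality with $q=1/\alpha$ gives $P\le r\,C_{1/\alpha}$. Also $C_q\le P+r^{-q\alpha}$, and the choice $q=\alpha^{-2}$ gives $P\ge C_{\alpha^{-2}}-r^{-1/\alpha}$. Now apply Theorem~\ref{thm:main}, noting that $1\ll[\ln(1/\alpha)]^{D^*}\ll1/\alpha$ for small $\alpha$.
\end{proof}

\subsection{Domain walls and the upper bound on $C_q$}

We first show that a bound on the mean of $X_L$ forces a tail that is lighter than exponential, uniformly in $L$. At fixed temperature and for sizes tending to infinity, Wouts proved that upper deviations of the surface tension have a cost of volume order~\cite{wouts2}. We need a version that is uniform over the scales of a critical system. We obtain it by iterating a slicing argument of the kind used for that problem.

\begin{proposition}\label{prop:tail}
Under (H1), \ $\Prob(X_L>s)\le Ce^{-cs^{D^*}}$ for all $L\ge1$ and $s\ge0$.
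\end{proposition}

\begin{proof}
\emph{Slicing.} Let $k\ge1$ be an integer and put $m=2D(41k)^{D-1}$. Suppose first that $L\ge5k$. Let $\ell=\lfloor L/5k\rfloor$, so that $\ell\ge L/10k$. Define
\[
R_j=\big(\lceil L/\ell\rceil+2+5j\big)\ell,\qquad j=0,\dots,k-1 .
\]
The $k$ layers $R_j-2\ell\le|x|\le R_j+2\ell$ are disjoint and lie in the shell $L\le|x|\le2L$. Let $\mathcal{Z}_j$ be the set of points $z\in\ell\mathbb{Z}^D$ with $|z|=R_j$. It has at most $m$ elements.

A path crossing the large shell visits a site $y$ with $|y|=R_j$. This site is within distance $\ell$ of some $z\in\mathcal{Z}_j$, and the path must reach distance $2\ell$ from $z$. Thus the large shell is not crossed if none of the small shells centered in $\mathcal{Z}_j$ is crossed. These are decreasing events, and each is least likely when its own shell is wired. The FKG inequality and Eq.~\eqref{eq:XFK} give
\begin{equation}\label{eq:slice}
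X_L\le\min_{0\le j<k}\Sigma_j,\qquad\Sigma_j=\sum_{z\in\mathcal{Z}_j}X_\ell(z).
\end{equation}
The $\Sigma_j$ are independent, since each depends only on the dilution in its layer.

If instead $L<5k$, at most $m$ bonds join $|x|=L$ to $|x|=L+1$. Flipping the inner boundary then shows that $X_L\le2\beta m$.

\emph{Iteration.} Suppose that for some $\sigma\in[0,1]$ there is a constant $M\ge2\beta$ such that, for all large $k$, all $L\ge5k$ and all $j$,
\begin{equation}\label{eq:layer}
\Prob(\Sigma_j>Mm)\le e^{-cm^\sigma}.
\end{equation}
Then $\Prob(X_L>Mm)\le e^{-ckm^\sigma}$ for every $L$. Now $k$ is proportional to $m^{1/(D-1)}$, and successive values of $m$ have bounded ratios. After adjusting the constants we get
\begin{equation}\label{eq:tailstep}
\sup_L\Prob(X_L>s)\le Ce^{-cs^{\sigma'}},\qquad\sigma'=\sigma+\frac1{D-1}.
\end{equation}

Equation~\eqref{eq:layer} holds with $\sigma=0$, by (H1) and Markov's inequality with $M\ge eB$. Conversely, suppose that Eq.~\eqref{eq:tailstep} holds with $0<\sigma'\le1$. Split $\mathcal{Z}_j$ into $5^D$ classes according to the coordinates of $z/\ell$ modulo $5$. Within a class the small shells are disjoint, so the $X_\ell(z)$ are independent. Lemma~\ref{lem:sum}, applied to each class, gives Eq.~\eqref{eq:layer} with $\sigma=\sigma'$.

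Starting from $\sigma=0$, we reach the exponent $D/(D-1)$ after $D$ steps. For $D=3$ the successive exponents are $1/2$, $1$ and $3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The shells with $L=3^j$ are disjoint, and a path from $0$ to $\br$ crosses all those with $2\cdot3^j\le r$. There are at least $\log_3(r/2)$ of them. Given the bonds outside one shell, its crossing probability is at most the wired one. Hence $G(0,\br)\le\prod_j(1-e^{-X_{3^j}})$. The factors are independent, so
\begin{equation}\label{eq:product}
C_q(\br)\le\prod_j\overline{\big(1-e^{-X_{3^j}}\big)^q}.
\end{equation}
Splitting each average at $X_L=\frac12\ln q$ and using Proposition~\ref{prop:tail},
\[
\overline{(1-e^{-X_L})^q}\le e^{-\sqrt q}+C\exp\big[-c(\tfrac12\ln q)^{D^*}\big].
\]
By Jensen's inequality the same average is also at most $1-e^{-B}$. We use the first bound for large $q$ and the second for the remaining bounded range. Each factor in Eq.~\eqref{eq:product} is then at most $\exp[-c(\ln q)^{D^*}]$ for all $q\ge2$, which proves the claim.
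\end{proof}

Equation~\eqref{eq:product} also shows that some lack of self-averaging is necessary for part (ii). If $\Prob(X_L>s)\to0$ as $L\to\infty$ for some fixed $s$, it gives $\tau(q)\ge q\,|\log_3(1-e^{-s})|$, and the growth is linear.

\subsection{Ordered channels and the lower bound on $C_q$}

We now prove Theorem~\ref{thm:main}(ii). Fix $q\ge2$ and set
\begin{equation}\label{eq:K}
K=\big\lceil(\log_4q)^{1/(D-1)}\big\rceil,\qquad\text{so that}\quad q\,4^{-K^{D-1}}\le1 .
\end{equation}
The FKG inequality gives $G(x,z)\ge G(x,y)G(y,z)$. Together with Harris' inequality this yields $C_q(\br)\ge\prod_{i=1}^DC_q(r_i\boldsymbol{e}_i)$, where the $\boldsymbol{e}_i$ are the unit vectors. It therefore suffices to treat $\br=r\boldsymbol{e}_1$.

\subsubsection{The channel}

Define $\ell_1=\max(\ell_0,2K)$ and $\ell_{j+1}=\ell_j+\lfloor\ell_j/2K\rfloor$. Then
\[
1+\frac1{4K}\le\frac{\ell_{j+1}}{\ell_j}\le1+\frac1{2K}.
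\]
Distances $r<2\ell_1$ only affect $A_q$, so we take $r\ge2\ell_1$. Let $J$ be the largest integer with $2(\ell_1+\dots+\ell_J)\le r$. It satisfies $J\le1+5K\ln r$.

The sum of the list $\ell_1,\dots,\ell_J,\ell_J,\dots,\ell_1$ falls short of $r$ by less than $3\ell_J$. We reduce the deficit below $\ell_1$ by duplicating entries in place: first $\ell_J$ at most twice, then each smaller value at most once, in decreasing order. The final list has $n\le4J$ entries.

To each entry $\ell$ we associate a \emph{slice} of thickness $\ell$ and cross section $[0,K\ell)^{D-1}$, made of $K^{D-1}$ cubes of side $\ell$. We stack the slices along the first axis, starting at the origin. The number of cubes is
\begin{equation}\label{eq:N}
N=nK^{D-1}\le4K^{D-1}+20K^D\ln r .
\end{equation}
The cubes are labelled by the sites of an $n\times K\times\dots\times K$ box. A \emph{link} is a pair of cubes whose labels are nearest neighbors. The two cubes of a link are adjacent, because in consecutive slices of sides $\ell\le\ell'$ their transverse offset is at most $K(\ell'-\ell)\le\ell/2$. There are at most $DN$ links, and each shares a cube with at most $4D-2$ others.

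\subsubsection{The probability of a good sample}

Call a sample \emph{good} if $\delta(Q,Q')\le\delta_0$ for every link. Condition every cube to have its pattern in $\mathcal{A}$, an event of probability at least $\kappa^N$. The cubes remain independent. By (H2) each link violates the condition with probability at most $\delta_0\le2^{-4D}$, independently of all the links that share no cube with it. The local lemma (Lemma~\ref{lem:lll}) with all $x_i=1/2$ gives
\begin{equation}\label{eq:good}
\Prob(\text{good})\ge\kappa^N2^{-DN}.
\end{equation}

\subsubsection{Thermal fluctuations in a good sample}

Let $H$ be the FK probability that an open path joins the first slice to the last one. A chain of unbroken links provides such a path, since consecutive links share a cluster $\mathcal{C}(Q)$.

Call two links \emph{neighbors} if they lie on a common plaquette of the box of labels. A \emph{barrier} is a set $\gamma$ of at least $K^{D-1}$ links that is connected in this sense. Let $B_\gamma$ be the event that all the links of $\gamma$ are broken. By Lemma~\ref{lem:cut}, the end slices are joined whenever no $B_\gamma$ occurs.

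Fix a good sample, and write $\gamma\sim\gamma'$ when two distinct barriers share a cube. A barrier contains at least $|\gamma|/4D$ links with no cube in common. Each of these is broken with probability at most $\delta_0$, whatever the state of the bonds outside its two cubes. Hence, for any set $S$ of barriers that share no cube with $\gamma$,
\begin{equation}\label{eq:cond}
\phi\Big(B_\gamma\,\Big|\bigcap_{\gamma'\in S}B_{\gamma'}^c\Big)\le\delta_0^{|\gamma|/4D}=x_\gamma\,e^{-3D|\gamma|},\qquad x_\gamma\equiv(144D^2)^{-|\gamma|}.
\end{equation}

A link has at most $6D$ neighbors, and a connected set of $j$ links can be covered by a walk of $2j-2$ steps from any of its links. So at most $(6D)^{2j}$ barriers of size $j$ contain a given link $\lambda$, and
\begin{equation}\label{eq:sumx}
\sum_{\gamma\ni\lambda}x_\gamma\le\sum_{j\ge K^{D-1}}4^{-j}=\frac43\,4^{-K^{D-1}}\le\frac13 .
\end{equation}
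Any $\gamma'\sim\gamma$ contains one of the at most $4D|\gamma|$ links that touch a cube of $\gamma$. Using $1-x\ge e^{-2x}$ for $0\le x\le1/2$, we obtain
\[
\prod_{\gamma'\sim\gamma}(1-x_{\gamma'})\ge e^{-8D|\gamma|/3}\ge e^{-3D|\gamma|}.
\]
By Eq.~\eqref{eq:cond} the local lemma applies again, this time to the FK measure. With Eq.~\eqref{eq:sumx} it gives
\begin{equation}\label{eq:H}
H\ge\prod_\gamma(1-x_\gamma)\ge\exp\big(-3DN\,4^{-K^{D-1}}\big).
\end{equation}
Combining Eqs.~\eqref{eq:K}, \eqref{eq:good} and \eqref{eq:H},
\begin{equation}\label{eq:Hq}
\overline{H^q}\ge\big(\kappa\,2^{-D}e^{-3D}\big)^N .
\end{equation}

\subsubsection{The end points}

Let $F$ consist of the two end slices and the piece of the first axis from the last slice to $r\boldsymbol{e}_1$. Its size, $|F|\le2K^{D-1}\ell_1^D+\ell_1$, is bounded independently of $r$. When all the sites of $F$ are occupied, the FKG inequality gives $G(0,r\boldsymbol{e}_1)\ge(\tanh\beta)^{D|F|}H$. Since $H$ increases with the $\epsilon_x$, Harris' inequality gives
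\[
C_q(r\boldsymbol{e}_1)\ge p^{|F|}(\tanh\beta)^{qD|F|}\,\overline{H^q}.
\]
By Eqs.~\eqref{eq:N} and \eqref{eq:Hq}, the right-hand side is at least a $q$-dependent constant times $r^{-CK^D}$. Finally $K^D\le C(\ln q)^{D^*}$ for $q\ge2$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The amplitude near four dimensions}\label{sec:eps}

In $D=4-\varepsilon$ the random fixed point is weakly coupled, and we can compute the exponent without (H1) and (H2). The critical theory has action
\begin{equation}
S=\int d^Dx\Big[\tfrac12(\nabla\varphi)^2+\tfrac12V\varphi^2+\frac u{4!}\varphi^4\Big],\qquad\overline{V(x)V(y)}=w\,\delta(x-y),
\end{equation}
with Gaussian $V$. At Khmelnitskii's fixed point~\cite{khm} (see Appendix~\ref{app:fp}), to leading order,
\begin{equation}\label{eq:fp}
w=16\pi^2g,\qquad u=64\pi^2g,\qquad g=\sqrt{3\varepsilon/106}.
\end{equation}
We take $r\to\infty$ first, and then $\varepsilon\to0$ at fixed
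\begin{equation}
\mu^3=4\sqrt2\,g\ln q .
\end{equation}
In this limit the action and the logarithm of the disorder weight are both of order $1/g$. The leading order is thus a classical problem in $D=4$, with the couplings~\eqref{eq:fp}.

\subsubsection{The variational problem}

The classical problem is conformally invariant. As in semiclassical computations at large charge~\cite{badel}, we send one of the two points to infinity and use $t=\ln|x|$ as a coordinate (here $|x|$ is the Euclidean norm). Space becomes the cylinder $\mathbb{R}\times S^3$, on which the two spins are a distance $T=2\ln r$ apart. Setting $V=v/|x|^2$ and $\varphi=\sqrt{6/u}\,\psi/|x|$, we get
\begin{equation}
S=\frac3{32\pi^2g}\int dt\,d\Omega\Big[\tfrac12(\nabla\psi)^2+\tfrac12(1+v)\psi^2+\tfrac14\psi^4\Big].
\end{equation}
Let $[\,\cdot\,]$ be the average over the cylinder, whose volume is $2\pi^2T$. The profile $v$ has weight $\exp(-T[v^2]/16g)$.

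From now on $\pm\psi$ denote the two minima of $S$ at given $v$. The correlation decays because of a gas of domain walls between them. Let $W(t)$ be the least excess action of a wall located at $t$, which vanishes where there is no order. Then $-\ln G\simeq\int dt\,e^{-W(t)}$. We have dropped end-point terms, which do not grow with $T$, and prefactors, which change $W$ by much less than $1/g$. The saddle point of the disorder average gives
\begin{equation}\label{eq:var}
\frac{\tau(q)}2=\min_v\Big\{\frac{[v^2]}{16g}+\frac qT\int dt\,e^{-W(t)}\Big\}.
\end{equation}
We now find the global minimum, without assuming that $v$ is uniform.

\subsubsection{A lower bound for every profile}

By Jensen's inequality the second term in Eq.~\eqref{eq:var} is at least $qe^{-[W]}$. It is exponentially large in $1/g$ unless, to leading order,
\begin{equation}\label{eq:constraint}
[W]\ge\ln q .
\end{equation}
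The field equation is $-\nabla^2\psi+(1+v)\psi+\psi^3=0$. Multiplying it by $\psi(f^2-1)$ and integrating gives the identity~\cite{lassoued}
\[
S(\psi f)-S(\psi)=\frac3{32\pi^2g}\int dt\,d\Omega\Big[\tfrac12\psi^2(\nabla f)^2+\tfrac14\psi^4(1-f^2)^2\Big].
\]
Take the trial wall $f=\tanh k(t-t_0)$, for which $\int f'^2dt=4k/3$ and $\int(1-f^2)^2dt=4/(3k)$. Put $a=[\psi^2]$ and $b=[\psi^4]^{1/2}$, so that $a\le b$. Averaging over $t_0$ and optimizing over $k$,
\begin{equation}\label{eq:W}
[W]\le\min_k\frac{2ak+b^2/k}{16g}=\frac{b\sqrt a}{4\sqrt2\,g}.
\end{equation}
The constraint~\eqref{eq:constraint} therefore requires $ab^2\ge\mu^6$, and in particular $b\ge\mu^2$.

Next multiply the field equation by $\psi$ and average. By the Cauchy--Schwarz inequality,
\[
[(\nabla\psi)^2]+a+b^2=-[v\psi^2]\le[v^2]^{1/2}\,b .
\]
Hence $[v^2]^{1/2}\ge b+a/b\ge b+\mu^6/b^3$. If $\mu^2\ge3$, the last expression is increasing on $b\ge\mu^2$. We conclude that
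\begin{equation}\label{eq:vbound}
[v^2]\ge(1+\mu^2)^2 .
\end{equation}

\subsubsection{The optimal profile}

The uniform profile $v=-(1+\mu^2)$ attains the bound~\eqref{eq:vbound}. It has $\psi=\mu$. Its cheapest wall is the flat kink $\mu\tanh(\mu t/\sqrt2)$, because this minimizes the action separately on every line parallel to the axis. The kink has $W=\mu^3/(4\sqrt2\,g)=\ln q$. An arbitrarily small increase of $\mu$ then makes the second term in Eq.~\eqref{eq:var} negligible. To leading order as $\varepsilon\to0$ we have obtained
\begin{equation}\label{eq:eps}
\tau(q)\simeq\frac1{8g}\Big[1+\big(32\,g^2\ln^2q\big)^{1/3}\Big]^2\qquad\text{for}\quad g\ln q\ge\sqrt{27/32}.
\end{equation}
For smaller $g\ln q$ our argument gives the right-hand side only as an upper bound. For $g\ln q\gg1$,
\begin{equation}\label{eq:amp}
\tau(q)\simeq(2g)^{1/3}(\ln q)^{4/3}=\Big(\frac{6\varepsilon}{53}\Big)^{1/6}(\ln q)^{4/3}.
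\end{equation}
The power $4/3$ is the value of $D^*$ at $D=4$, in agreement with Theorem~\ref{thm:main}. In the original coordinates the optimal sample has $V\propto-1/|x|^2$ near each spin. Its local correlation length is proportional to the distance from the spin, as in the channel of the lattice proof.

\subsection{Comparison with the published exponents}

Table~\ref{tab} compares the $L=64$ correlation exponents of Ref.~\cite{marinari} with a curve of the predicted form, in which we have adjusted two constants. The agreement is within the quoted errors for $5\le q\le10$. This is only a consistency check. The range of $q$ is short, the errors are correlated, and the different estimators of Ref.~\cite{marinari} disagree by more than their statistical errors.

\begin{table}[h]
\centering
\caption{Exponents from Table 2 of Ref.~\cite{marinari} and a curve with the power $3/2$.}\label{tab}
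\smallskip
{\small
\begin{tabular}{lcccccc}
\hline
$q$ & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
$\zeta(q)$ & 3.486(7) & 3.849(9) & 4.192(13) & 4.483(17) & 4.75(2) & 5.00(3)\\
$1.362+1.04(\ln q)^{3/2}$ & 3.485 & 3.856 & 4.185 & 4.481 & 4.749 & 4.996\\
\hline
\end{tabular}}
\end{table}

\section{Discussion and Conclusions}\label{sec:concl}

Simulations have shown that the exponents of the $3D$ DIM are not linear in $q$~\cite{marinari}. We have determined their order of growth, $\tau(q)\asymp(\ln q)^{3/2}$, under two finite-size assumptions. Corollary~\ref{cor:tail} restates this in terms of samples. Correlations that decay with an arbitrarily small exponent $\alpha$ occur with a probability that is only a power of the distance, and this power diverges as $[\ln(1/\alpha)]^{3/2}$.

The two bounds have different origins. Hyperscaling prevents saturation, so under (H1) the flattening of the local-susceptibility exponents at $q=9,10$ cannot be a true plateau. A natural explanation is that the dominant samples are too rare to be met in the simulation. The lack of self-averaging, on the other hand, prevents any growth faster than $(\ln q)^{3/2}$. Ref.~\cite{marinari} explained why multiscaling is compatible with finite sample-to-sample fluctuations of global quantities. Theorem~\ref{thm:main}(ii) shows that such fluctuations, in the form (H2), imply multiscaling.

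Three limitations should be kept in mind. First, (H1) and (H2) are unproved in $D=3$. A proof of (H2) would in particular establish that disorder is relevant there. Second, we have the amplitude only near four dimensions, and Eq.~\eqref{eq:amp} should not be trusted quantitatively at $\varepsilon=1$. Third, our bounds do not give the values of the first few exponents, for which Ref.~\cite{marinari} remains the reference.

The prediction can also be tested without measuring very high moments. One can measure the distribution of $X_L$, which should have a bounded mean and, by Proposition~\ref{prop:tail}, a tail no heavier than $\exp(-cs^{3/2})$ at every $L$.

\appendix
\section{Some auxiliary results}

\subsection{Sums with stretched-exponential tails}

The following estimate is classical~\cite{nagaev}. We include the proof to make its uniformity explicit.

\begin{lemma}\label{lem:sum}
Let $Y_i\ge0$ be at most $m$ independent variables with $\Prob(Y_i>s)\le Ce^{-cs^\sigma}$, where $0<\sigma\le1$. There are $M$, $c'>0$ and $m_0$, depending only on $C,c,\sigma$, such that $\Prob(\sum_iY_i>Mm)\le e^{-c'm^\sigma}$ for $m\ge m_0$.
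\end{lemma}

\begin{proof}
Let $h=\frac c2m^{\sigma-1}$. Put $Y_i'=Y_i$ if $Y_i\le m$, and $Y_i'=0$ otherwise. Then $hY_i'\le\frac c2Y_i^\sigma$. Since $e^y\le1+ye^y$,
\[
\overline{e^{hY_i'}}\le1+h\,\overline{Y_ie^{cY_i^\sigma/2}}\le e^{hM_0},
\]
where $M_0$ depends only on $C,c,\sigma$. The exponential Markov inequality for the $Y_i'$, and a union bound on the events $Y_i>m$, give
\[
\Prob\Big(\sum_iY_i>(M_0+1)m\Big)\le e^{-cm^\sigma/2}+Cm\,e^{-cm^\sigma}.\qedhere
\]
\end{proof}

\subsection{The local lemma}

We use the Lov\'asz local lemma in its conditional form~\cite{erdos,alon}.

\begin{lemma}\label{lem:lll}
Let $B_i$ be finitely many events, indexed by the vertices of a graph with adjacency $\sim$, and let $x_i\in[0,1)$. Suppose that for every $i$, and every set $S$ containing neither $i$ nor any of its neighbors,
\[
P\Big(B_i\,\Big|\bigcap_{j\in S}B_j^c\Big)\le x_i\prod_{j\sim i}(1-x_j).
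\]
Then $P(\bigcap_iB_i^c)\ge\prod_i(1-x_i)$.
\end{lemma}

\subsection{Separating sets}

The next lemma follows from a parity argument in the style of Tim\'ar~\cite{timar}.

\begin{lemma}\label{lem:cut}
If no chain of unbroken links joins the first slice to the last, there is a barrier all of whose links are broken.
\end{lemma}

\begin{proof}
Let $U$ consist of the first slice and all the cubes reachable from it through unbroken links. Let $\Gamma$ be the set of links with exactly one cube in $U$. These links are broken, and none lies inside an end slice. Every plaquette contains an even number of them.

All the links of $\Gamma$ on one plaquette belong to the same connected component of $\Gamma$. Hence each component $\gamma$ also meets every plaquette an even number of times. Consider the $K^{D-1}$ lines that run along the box of labels from end to end. Any two can be closed into a loop inside the end slices, and this loop is a sum of plaquettes modulo $2$. So $\gamma$ meets all the lines with the same parity.

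The whole set $\Gamma$ meets each line an odd number of times. Some component therefore does so too, and it has at least $K^{D-1}$ links.
\end{proof}

\subsection{The fixed point}\label{app:fp}

Averaging over $V$ with replicas gives the cubic model with interaction
\[
\frac{16\pi^2}{4!}\Big[g_1\Big(\sum_a\varphi_a^2\Big)^2+g_2\sum_a\varphi_a^4\Big],\qquad g_1=-\frac{3w}{16\pi^2},\quad g_2=\frac u{16\pi^2}.
\]
For zero replicas its two-loop beta functions are~\cite{kleinert}
\begin{align*}
\beta_1/g_1&=-\varepsilon+\tfrac23(4g_1+3g_2)-\tfrac{14}3g_1^2-\tfrac{22}3g_1g_2-\tfrac53g_2^2,\\
\beta_2/g_2&=-\varepsilon+(4g_1+3g_2)-\tfrac{82}9g_1^2-\tfrac{46}3g_1g_2-\tfrac{17}3g_2^2.
\end{align*}
A zero of order $\sqrt\varepsilon$ requires $g_1=-3g$ and $g_2=4g$ at leading order. Subtracting $2/3$ of the second line from the first gives $-\varepsilon/3+106g^2/9=0$. This yields Eq.~\eqref{eq:fp}.

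\end{document}
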